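\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}{Remark}[section]
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\R}{\mathbb R}

\title[A short proof for an asymmetric bipolar Euler--Poisson system]
{A short proof of global existence and time decay for a bipolar Euler--Poisson system with one pressureless and undamped fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
Choi, Tang and Zou recently proved global existence and algebraic decay of small smooth solutions to the bipolar Euler--Poisson system in $\R^3$ when one fluid has neither pressure nor damping and is initially irrotational. We give a short proof of their theorem, with the same regularity and the same rates, which uses no spectral analysis, Green function or frequency decomposition. Replacing the density of the pressureless fluid by the electric field makes the system symmetric hyperbolic. One multiplier identity shows that the linearized flow gains a factor $t^{-1/2}$ at the price of two derivatives. The other rates follow from the semigroup property and Agmon's inequality, and the nonlinear problem needs a single source estimate.
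\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The asymmetric model}

The bipolar Euler--Poisson system describes two oppositely charged fluids, such as the carriers in a plasma or a semiconductor, moving in the electric field that they create. If the first fluid is cold and feels no friction, the equations in $\R^3$ are
\begin{equation}\label{EP}
\left\{
\begin{aligned}
&\partial_t\rho_1+\dv(\rho_1u_1)=0,\\
&\partial_t(\rho_1u_1)+\dv(\rho_1u_1\otimes u_1)=\rho_1\nabla\Phi,\\
&\partial_t\rho_2+\dv(\rho_2u_2)=0,\\
&\partial_t(\rho_2u_2)+\dv(\rho_2u_2\otimes u_2)+\nabla\rho_2^\gamma=-\rho_2\nabla\Phi-\rho_2u_2,\\
&\nabla\Phi=\nabla\Delta^{-1}(\rho_1-\rho_2).
\end{aligned}
\right.
\end{equation}
The unknowns are the densities $\rho_i>0$ and the velocities $u_i$, and $\gamma>1$ is fixed. We prescribe data $(\rho_{10},u_{10},\rho_{20},u_{20})$ at $t=0$ and look for solutions tending to $(1,0,1,0)$ at spatial infinity. Friction acts on $u_2$ alone, so the first fluid can lose energy only by passing it to the second through the field.

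\subsection{Related results}

When both fluids have pressure and damping, global small solutions were constructed in \cite{AJ03,Pen12}. Decay rates were obtained from the Green function in \cite{LY12} and from energy estimates with negative norms in \cite{WW14}. Periodic problems with two pressures and one damping term have also been treated; see the references in \cite[Section 1.2]{CTZ26}.

For \eqref{EP}, global existence and decay are due to Choi, Tang and Zou \cite{CTZ26}, and theirs is the only earlier proof that we know. They study the four eigenvalues of the linearized longitudinal system in three frequency regions, compute the spectral projectors, and bound the Green matrix entry by entry. The Duhamel integral is estimated region by region from $L^1$, $L^2$ and $H^8$ bounds on the source. The velocities are then recovered from their divergence and curl.

The tools used here have the following origins. Polynomial decay of indirectly damped systems was derived from a time-integrated energy bound with loss of derivatives, iterated by the semigroup property, by Alabau, Cannarsa and Komornik \cite{ACK02}. Section \ref{S4} adapts their principle to the whole space, where low frequencies also matter. Cross terms that recover missing dissipation go back to Shizuta and Kawashima \cite{SK85}; for systems with regularity loss, see \cite{Dua11,UDK12}. The use of a time primitive of the solution comes from the theory of wave equations \cite{Mor61,IM02}. The nonlocal evolution equation for the electric field is familiar from one-fluid models \cite{Guo98,FXZ07}, and the sound-speed variable is that of \cite{MUK86}. Finally, as in \cite{CTZ26}, we couple an integrable Lipschitz norm with a high-order energy estimate, following the classical scheme of \cite{KP83}.

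\subsection{Main result}

We keep the variables of \cite{CTZ26}. With $c=\sqrt\gamma$ and $\alpha=\frac{\gamma-1}2$, they are
\[
a_1=\rho_1-1,\qquad a_2=\frac c\alpha(\rho_2^\alpha-1),\qquad b=a_1-\frac1ca_2,\qquad Q=\rho_1-\rho_2.
\]
An additional subscript $0$ marks initial values. The size of the data is measured by
\[
\varepsilon_N=\|a_{20}\|_{\dot H^{-1}}+\|b_0\|_{\dot H^{-1}}+\|a_{10}\|_{H^{N-1}}+\|(u_{10},a_{20},u_{20})\|_{H^N}.
\]

\begin{thm}\label{thm-main}
There are $\varepsilon_0,C>0$, depending only on $\gamma$, with the following property. Let $N\ge10$ be an integer, and suppose that $\curl u_{10}=0$, $\varepsilon_N<\infty$ and $\varepsilon_{10}\le\varepsilon_0$. Then \eqref{EP} has exactly one global classical solution with these data in the class
\begin{equation}\label{class}
\begin{aligned}
a_1&\in C([0,\infty);H^{N-1})\cap C^1([0,\infty);H^{N-2}),\\
(u_1,a_2,u_2)&\in C([0,\infty);H^N)\cap C^1([0,\infty);H^{N-1}),\\
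b,\,Q&\in C([0,\infty);\dot H^{-1}),\qquad \nabla\Phi\in C([0,\infty);H^N).
\end{aligned}
\end{equation}
Both densities are bounded below by a positive constant, and for $t\ge0$
\begin{equation}\label{decay}
\begin{aligned}
\|(a_1,a_2)(t)\|_{L^2}&\le C\varepsilon_{10}(1+t)^{-\frac12},\\
\|\nabla(a_1,a_2)(t)\|_{H^1}+\|(\dv u_1,\dv u_2)(t)\|_{H^2}&\le C\varepsilon_{10}(1+t)^{-1},\\
\|(a_1,u_1,a_2,u_2)(t)\|_{W^{1,\infty}}&\le C\varepsilon_{10}(1+t)^{-\frac54}.
\end{aligned}
\end{equation}
\end{thm}

\begin{rem}
Since $\varepsilon_{10}\le\varepsilon_N$, this contains \cite[Theorem 1.1]{CTZ26}. The positive lower bounds on the initial densities assumed there are not needed, as they follow from smallness. The proof also gives the decay of $u_1$, $u_2$ and $\nabla\Phi$ in $L^2$; see \eqref{M-def} and \eqref{M-final}.
\end{rem}

\subsection{Analytical challenges and proof strategy}

\subsubsection*{The electric field as an unknown}
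In the absence of pressure, $\rho_1$ has one derivative fewer than the other unknowns, as observed in \cite{CTZ26}. We eliminate it by writing $\rho_1=\rho_2+\dv E$ with $E=\nabla\Phi$. A div--curl computation shows that $V=(u_1,E,a_2,u_2)$ solves a symmetric hyperbolic system whose nonlocal terms have order zero. Local existence and the energy estimate are then the usual ones in $H^N$.

\subsubsection*{One identity for the indirect dissipation}
For the linearized flow $S(t)$ we write down a quadratic functional $K$ with
\[
\frac{dK}{dt}+\frac12\|V\|_{L^2}^2\le C\|u_2\|_{H^2}^2.
\]
The right-hand side is integrable in time and $\|V\|_{L^2}$ is nonincreasing. This leads to
\[
\|S(t)V_0\|_{L^2}\le C(1+t)^{-\frac12}\big(\|V_0\|_{H^2}+\|a_{20}\|_{\dot H^{-1}}\big).
\]
This one inequality accounts for both the diffusion at low frequencies and the loss of regularity at high frequencies.

\subsubsection*{Faster rates by iteration}
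A derivative of an $L^2$ function lies in $\dot H^{-1}$. Hence the last inequality can be applied again to $\nabla S(t/2)V_0$, and once more to the second derivatives. We obtain the rates $t^{-1}$ and $t^{-3/2}$, and Agmon's inequality gives their geometric mean $t^{-5/4}$ in the sup norm.

\subsubsection*{One norm for the data and the source}
The nonlinear terms decay like $t^{-5/4}$ in the norm used for the linear data. Since $5/4>1$, Duhamel's formula preserves every rate up to $5/4$. The velocities are components of $V$, so they need not be reconstructed, and $\curl u_2$ needs no separate treatment.

\medskip
Section \ref{S2} lists the calculus inequalities, and Section \ref{S3} reformulates the system. The linear estimates are in Section \ref{S4} and the nonlinear ones in Section \ref{S5}. Theorem \ref{thm-main} is deduced in Section \ref{S6}, and Appendix \ref{app} treats local existence. We use no result of \cite{CTZ26}. Apart from classical inequalities, we quote only the linear theory of symmetric hyperbolic systems.

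\section{Preliminaries}\label{S2}

\subsection{Notation}

Function spaces are over $\R^3$, and $\langle\cdot,\cdot\rangle$ is the real $L^2$ inner product. For an integer $s\ge0$, the space $H^s$ of scalar or vector functions has the inner product $\langle f,g\rangle_{H^s}=\sum_{|\beta|\le s}\langle\partial^\beta f,\partial^\beta g\rangle$. We put $\|f\|_{\dot H^{-1}}=\|\nabla\Delta^{-1}f\|_{L^2}$. The operator
\[
\Pi=\nabla\Delta^{-1}\dv
\]
commutes with derivatives and is, in every $H^s$, the orthogonal projection onto curl-free fields. Constants $C$ depend only on $\gamma$; further dependence is shown by subscripts.

\subsection{Auxiliary lemmas}

Let $s\ge3$, $|\beta|\le s$ and $f,g\in H^s$, and let $h\in C^\infty(\R)$ with $h(0)=0$. Moser's inequalities \cite[Proposition 2.1]{Maj84} give
\begin{align}
\|fg\|_{H^s}&\le C_s\big(\|f\|_{L^\infty}\|g\|_{H^s}+\|g\|_{L^\infty}\|f\|_{H^s}\big),\label{prod}\\
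\|[\partial^\beta,f]\partial_jg\|_{L^2}&\le C_s\big(\|\nabla f\|_{L^\infty}\|g\|_{H^s}+\|\nabla g\|_{L^\infty}\|f\|_{H^s}\big),\label{comm}\\
\|h(f)\|_{H^s}&\le C_{s,h,R}\|f\|_{H^s}\qquad\text{if }\|f\|_{L^\infty}\le R.\label{comp}
\end{align}
Writing $h(f)-h(g)=(f-g)\int_0^1h'(g+\theta(f-g))\,d\theta$, we see that $f\mapsto h(f)$ is Lipschitz on bounded subsets of $H^s$. The embeddings $L^{6/5}\subset\dot H^{-1}$ and $H^1\subset L^3$ give, for $f\in H^1$ and $g\in L^2$,
\begin{equation}\label{neg}
\|fg\|_{\dot H^{-1}}\le C\|f\|_{H^1}\|g\|_{L^2}.
\end{equation}
Agmon's inequality $\|f\|_{L^\infty}^2\le C\|\nabla f\|_{L^2}\|\nabla^2f\|_{L^2}$, applied to $f$, $\nabla f$ and $\nabla^2f$, gives for $f\in H^4$
\begin{equation}\label{agmon}
\|f\|_{W^{2,\infty}}^2\le C\sum_{k=1}^3\|\nabla^kf\|_{L^2}\|\nabla^{k+1}f\|_{L^2}\le C\|\nabla f\|_{H^3}\|\nabla^2f\|_{H^1},
\end{equation}
because each product has a factor of order two or three. We also have
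\begin{equation}\label{conv}
\int_0^t(1+t-\tau)^{-\sigma}(1+\tau)^{-\frac54}\,d\tau\le C(1+t)^{-\sigma},\qquad0\le\sigma\le\tfrac54,
\end{equation}
since the integrand is at most $C(1+t)^{-\sigma}(1+\min\{\tau,t-\tau\})^{-5/4}$.

The next lemma is an elementary commutator estimate of Calder\'on type. It will put the equation for the field in transport form.

\begin{lem}\label{lem-B}
Let $s\ge3$ and $u,E\in H^s$ with $\curl E=0$. Then $B(u,E):=u\cdot\nabla E-\Pi(u\dv E)$ satisfies
\[
\|B(u,E)\|_{H^s}\le C_s\big(\|\nabla u\|_{L^\infty}\|E\|_{H^s}+\|\nabla E\|_{L^\infty}\|u\|_{H^s}\big).
\]
\end{lem}

\begin{proof}
Clearly $\|B\|_{L^2}\le C\|u\|_{L^2}\|\nabla E\|_{L^\infty}$. No second derivatives of $E$ survive in the divergence or the curl:
\[
\dv B=\sum_{i,j}\partial_iu_j\,\partial_jE_i-\dv u\,\dv E,\qquad\curl B=\sum_j\nabla u_j\times\partial_jE.
\]
Here $u_j$ and $E_i$ are Cartesian components. Now use $\|B\|_{H^s}\le C_s(\|B\|_{L^2}+\|(\dv B,\curl B)\|_{H^{s-1}})$ and \eqref{prod}, which also holds in $H^{s-1}$.
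\end{proof}

\section{Reformulation and local well-posedness}\label{S3}

\subsection{The symmetric system}

Fix $r\in C^\infty(\R)$ such that
\[
r(a)=\Big(1+\frac\alpha ca\Big)^{1/\alpha}-1\qquad\text{for }|a|\le a_*:=\frac c{2\alpha}.
\]
Then $r(a)=a/c+a\,\tilde r(a)$, where $\tilde r$ is smooth and $\tilde r(0)=0$.

Consider a solution of \eqref{EP} with the regularity \eqref{class}, on a time interval where $\rho_1>0$ and $|a_2|\le a_*$. With $E=\nabla\Phi$ we have
\begin{equation}\label{dict}
\rho_2=1+r(a_2),\qquad a_1=r(a_2)+\dv E,\qquad Q=\dv E,\qquad b=Q+a_2\tilde r(a_2).
\end{equation}
The difference of the two continuity equations gives
\begin{equation}\label{ampere}
\partial_tE=\Pi(\rho_2u_2-\rho_1u_1)=\Pi\big(\rho_2(u_2-u_1)-u_1\dv E\big).
\end{equation}
As $c+\alpha a_2=c\rho_2^\alpha$, the vector $V=(u_1,E,a_2,u_2)$ therefore solves
\begin{equation}\label{sys}
\left\{
\begin{aligned}
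&\partial_tu_1+u_1\cdot\nabla u_1=E,\\
&\partial_tE+u_1\cdot\nabla E=\Pi(u_2-u_1)+G(V),\\
&\partial_ta_2+u_2\cdot\nabla a_2+(c+\alpha a_2)\dv u_2=0,\\
&\partial_tu_2+u_2\cdot\nabla u_2+(c+\alpha a_2)\nabla a_2=-E-u_2,
\end{aligned}
\right.
\end{equation}
where
\[
G(V)=\Pi\big(r(a_2)(u_2-u_1)\big)+B(u_1,\Pi E).
\]

Conversely, let $V$ solve \eqref{sys} with $\curl E=0$ and $|a_2|\le a_*$, and define the densities by \eqref{dict}. Then $E=\nabla\Delta^{-1}(\rho_1-\rho_2)$. The third equation of \eqref{sys} is the continuity equation for $\rho_2$. The second is \eqref{ampere}, whose divergence then gives the continuity equation for $\rho_1$. The first and fourth give the momentum equations, so \eqref{EP} holds.

\subsection{Local well-posedness}

System \eqref{sys} has the form
\begin{equation}\label{SH}
\partial_tV+\sum_{j=1}^3A_j(V)\partial_jV=F(V),
\end{equation}
where the matrices $A_j(V)$ are symmetric and affine in $V$, and $F(V)$ is the right-hand side of \eqref{sys}. By Section \ref{S2} and the bilinearity of $B$, the map $F:H^s\to H^s$ is Lipschitz on bounded sets for each $s\ge3$. Put
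\[
\mathcal H^s=\{V=(u_1,E,a_2,u_2)\in H^s:\ \curl u_1=\curl E=0\}.
\]
The usual contraction argument, recalled in Appendix \ref{app}, gives the following.

\begin{prop}\label{prop-local}
Let $N\ge4$ and $V_0\in\mathcal H^N$. Then \eqref{sys} has a unique maximal solution $V\in C([0,T^*);H^N)\cap C^1([0,T^*);H^{N-1})$ with $V(0)=V_0$. It takes values in $\mathcal H^N$. If $\|V\|_{H^N}$ is bounded on $[0,T^*)$, then $T^*=\infty$.
\end{prop}

\section{Linear decay estimates}\label{S4}

In this section $V=(u_1,E,a_2,u_2)$ denotes a solution in $\mathcal H^s$ of the linearized system
\begin{equation}\label{lin}
\partial_tu_1=E,\qquad\partial_tE=\Pi u_2-u_1,\qquad\partial_ta_2=-c\dv u_2,\qquad\partial_tu_2=-c\nabla a_2-E-u_2.
\end{equation}
This is the acoustic system perturbed by a bounded, translation-invariant operator on $\mathcal H^s$. It thus generates a strongly continuous semigroup $S(t)$ on every $\mathcal H^s$, which commutes with derivatives. All terms in \eqref{lin} except the friction form a skew-symmetric operator, so
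\begin{equation}\label{lin-energy}
\|V(t)\|_{H^s}^2+2\int_0^t\|u_2(\tau)\|_{H^s}^2\,d\tau=\|V_0\|_{H^s}^2,\qquad s\ge0.
\end{equation}

\subsection{The multiplier identity}

\begin{lem}\label{lem-key}
If $V_0\in\mathcal H^2$ and $a_{20}\in\dot H^{-1}$, then
\[
\|S(t)V_0\|_{L^2}\le C(1+t)^{-\frac12}\big(\|V_0\|_{H^2}+\|a_{20}\|_{\dot H^{-1}}\big).
\]
\end{lem}

\begin{proof}
The solution $V(t)=S(t)V_0$ is continuous in $H^2$ and $C^1$ in $H^1$, which justifies the computations below. Introduce the displacement of the second fluid,
\[
Y(t)=-\frac1c\nabla\Delta^{-1}a_{20}+\int_0^tu_2(\tau)\,d\tau\in L^2.
\]
It satisfies $\partial_tY=u_2$ and $c\dv Y=-a_2$. Using \eqref{lin}, its consequence $\partial_t(u_1+u_2)=-c\nabla a_2-u_2$, and $\Pi u_1=u_1$, we find
\begin{align*}
\frac d{dt}\Big(\frac12\|Y\|_{L^2}^2+\langle Y,u_1+u_2\rangle\Big)&=-\|a_2\|_{L^2}^2+\langle u_1+u_2,u_2\rangle,\\
\frac d{dt}\langle u_1,E\rangle&=-\|u_1\|_{L^2}^2+\|E\|_{L^2}^2+\langle u_1,u_2\rangle,\\
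\frac d{dt}\Big(\langle E,u_2\rangle+c\langle u_1,\nabla a_2\rangle\Big)&=-\|E\|_{L^2}^2+\langle\Pi u_2-u_1-E,u_2\rangle-c^2\langle u_1,\nabla\dv u_2\rangle.
\end{align*}
In the third line the two terms $\mp c\langle E,\nabla a_2\rangle$ have cancelled. Add the first two lines and twice the third. The functional
\[
K=\frac12\|Y\|_{L^2}^2+\langle Y,u_1+u_2\rangle+\langle u_1,E\rangle+2\langle E,u_2\rangle+2c\langle u_1,\nabla a_2\rangle
\]
then satisfies
\begin{equation}\label{identity}
\frac{dK}{dt}+\|V\|_{L^2}^2=2\langle u_2+\Pi u_2-E,u_2\rangle-2c^2\langle u_1,\nabla\dv u_2\rangle\le\frac12\|V\|_{L^2}^2+C\|u_2\|_{H^2}^2.
\end{equation}
Completing the square in $Y$ shows that $K(t)\ge-C\|V(t)\|_{H^1}^2$. Also $K(0)\le C(\|V_0\|_{H^1}^2+\|a_{20}\|_{\dot H^{-1}}^2)$. We integrate \eqref{identity} and use \eqref{lin-energy} with $s=2$ to get
\[
\int_0^t\|V(\tau)\|_{L^2}^2\,d\tau\le C\big(\|V_0\|_{H^2}^2+\|a_{20}\|_{\dot H^{-1}}^2\big).
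\]
By \eqref{lin-energy} with $s=0$, the function $\|V\|_{L^2}$ is nonincreasing. Hence $(1+t)\|V(t)\|_{L^2}^2\le\|V_0\|_{L^2}^2+\int_0^t\|V\|_{L^2}^2\,d\tau$, and the lemma follows.
\end{proof}

\subsection{Iteration}

Let $X$ be the space of $V\in\mathcal H^9$ with $a_2\in\dot H^{-1}$, normed by
\[
\|V\|_X=\|V\|_{H^9}+\|a_2\|_{\dot H^{-1}}.
\]

\begin{prop}\label{prop-linear}
For $V_0\in X$ and $t\ge0$,
\[
(1+t)^{\frac12}\|S(t)V_0\|_{H^7}+(1+t)\|\nabla S(t)V_0\|_{H^4}+(1+t)^{\frac54}\|S(t)V_0\|_{W^{2,\infty}}\le C\|V_0\|_X.
\]
\end{prop}

\begin{proof}
Let $W\in\mathcal H^{s+3}$. Since $\|\partial_jf\|_{\dot H^{-1}}\le\|f\|_{L^2}$, Lemma \ref{lem-key} applies to $\partial^\beta W$ for $1\le|\beta|\le s+1$ and gives
\begin{equation}\label{step}
\|\nabla S(t)W\|_{H^s}\le C_s(1+t)^{-\frac12}\|W\|_{H^{s+3}}.
\end{equation}
The first line below follows from Lemma \ref{lem-key} and \eqref{step} with $s=6$. For the other two we use \eqref{step} at time $t/2$, with $W=S(t/2)V_0$ and $W=\partial_jS(t/2)V_0$ respectively:
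\begin{align*}
\|S(t)V_0\|_{H^7}&\le C(1+t)^{-\frac12}\|V_0\|_X,\\
\|\nabla S(t)V_0\|_{H^4}&\le C(1+t)^{-\frac12}\|S(t/2)V_0\|_{H^7}\le C(1+t)^{-1}\|V_0\|_X,\\
\|\nabla^2S(t)V_0\|_{H^1}&\le C(1+t)^{-\frac12}\|\nabla S(t/2)V_0\|_{H^4}\le C(1+t)^{-\frac32}\|V_0\|_X.
\end{align*}
Inserting the last two bounds into \eqref{agmon} gives the $W^{2,\infty}$ estimate.
\end{proof}

\section{High-order energy and nonlinear decay estimates}\label{S5}

Let $N\ge10$ and $V_0\in\mathcal H^N\cap X$, and let $V$ be the solution of \eqref{sys} from Proposition \ref{prop-local}. For $t<T^*$ set
\begin{equation}\label{M-def}
\mathcal M(t)=\sup_{0\le\tau\le t}\Big\{\|V(\tau)\|_{H^{10}}+(1+\tau)^{\frac12}\|V(\tau)\|_{H^7}+(1+\tau)\|\nabla V(\tau)\|_{H^4}+(1+\tau)^{\frac54}\|V(\tau)\|_{W^{2,\infty}}\Big\}.
\end{equation}
This is a continuous function of $t$.

\begin{lem}\label{lem-energy}
If $\mathcal M(t)\le1$, then $\|V(t)\|_{H^s}\le C_s\|V_0\|_{H^s}$ for $3\le s\le N$.
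\end{lem}

\begin{proof}
Apply $\partial^\beta$ to \eqref{SH}, pair with $\partial^\beta V$, and use the symmetry of $A_j$:
\[
\frac12\frac d{dt}\|V\|_{H^s}^2=\langle F(V),V\rangle_{H^s}+\sum_{|\beta|\le s}\sum_{j=1}^3\Big\langle\tfrac12\partial_j\big(A_j(V)\big)\partial^\beta V-[\partial^\beta,A_j(V)]\partial_jV,\ \partial^\beta V\Big\rangle.
\]
For $|\beta|=N$ this is justified as usual by Friedrichs' mollifier lemma, the coefficients being Lipschitz. The constant part of $A_j$ does not contribute to the sum, so by \eqref{comm} the sum is at most $C_s\|V\|_{W^{1,\infty}}\|V\|_{H^s}^2$. Since $\Pi E=E$, the linear coupling terms cancel and
\[
\langle F(V),V\rangle_{H^s}=-\|u_2\|_{H^s}^2+\langle G(V),E\rangle_{H^s}.
\]
On $[0,t]$ we have $|a_2|\le1$. Thus \eqref{prod}, \eqref{comp} and Lemma \ref{lem-B} give $\|G(V)\|_{H^s}\le C_s\|V\|_{W^{1,\infty}}\|V\|_{H^s}$. Altogether,
\[
\frac d{d\tau}\|V\|_{H^s}^2\le C_s\|V\|_{W^{1,\infty}}\|V\|_{H^s}^2\le C_s(1+\tau)^{-\frac54}\|V\|_{H^s}^2,\qquad0\le\tau\le t,
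\]
and Gr\"onwall's inequality concludes the proof.
\end{proof}

\begin{lem}\label{lem-decay}
If $\mathcal M(t)\le1$, then $\mathcal M(t)\le C\big(\|V_0\|_{H^{10}}+\|a_{20}\|_{\dot H^{-1}}\big)+C\mathcal M(t)^2$.
\end{lem}

\begin{proof}
The $H^{10}$ term in \eqref{M-def} is bounded by Lemma \ref{lem-energy}. For the other three terms, we regard \eqref{sys} as \eqref{lin} with the source
\[
\mathcal N=\begin{pmatrix}
-\frac12\nabla|u_1|^2\\[2pt]
\Pi\big(r(a_2)(u_2-u_1)-u_1\dv E\big)\\[2pt]
-u_2\cdot\nabla a_2-\alpha a_2\dv u_2\\[2pt]
-u_2\cdot\nabla u_2-\alpha a_2\nabla a_2
\end{pmatrix}.
\]
Here we used $V\in\mathcal H^N$. The first two entries are curl-free, so $\mathcal N\in C([0,t];\mathcal H^9)$. We estimate $\mathcal N$ in $H^9$ by \eqref{prod} and \eqref{comp}, and its third entry in $\dot H^{-1}$ by \eqref{neg}. For $\tau\le t$ this gives
\[
\|\mathcal N(\tau)\|_X\le C\|V\|_{W^{1,\infty}}\|V\|_{H^{10}}+C\|V\|_{H^1}\|\nabla V\|_{L^2}\le C\mathcal M(t)^2(1+\tau)^{-\frac54}.
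\]
Now apply Proposition \ref{prop-linear} in Duhamel's formula
\[
V(t')=S(t')V_0+\int_0^{t'}S(t'-\tau)\mathcal N(\tau)\,d\tau,\qquad t'\le t.
\]
By \eqref{conv} with $\sigma=\frac12,1,\frac54$, each of the three weighted terms in \eqref{M-def} is at most $C\|V_0\|_X+C\mathcal M(t)^2$.
\end{proof}

\section{Global existence and decay}\label{S6}

\begin{proof}[Proof of Theorem \ref{thm-main}]
\emph{Step 1: the data.} Take $\varepsilon_0\le1$ so small that $|a_{20}|\le a_*/2$. Then
\[
Q_0=a_{10}-r(a_{20})=b_0-a_{20}\tilde r(a_{20}).
\]
By \eqref{comp} and \eqref{neg}, the field $E_0=\nabla\Delta^{-1}Q_0$ satisfies
\[
\|E_0\|_{H^s}\le C_s\big(\|Q_0\|_{\dot H^{-1}}+\|Q_0\|_{H^{s-1}}\big)\le C_s\varepsilon_s,\qquad10\le s\le N.
\]
Thus $V_0=(u_{10},E_0,a_{20},u_{20})$ belongs to $\mathcal H^N\cap X$, and $\|V_0\|_{H^{10}}+\|a_{20}\|_{\dot H^{-1}}\le C\varepsilon_{10}$.

\smallskip
\noindent\emph{Step 2: the bootstrap.} By Sobolev embedding and Lemma \ref{lem-decay}, there is $C_0=C_0(\gamma)\ge1$ such that $\mathcal M(0)\le C_0\varepsilon_{10}$ and
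\[
\mathcal M(t)\le C_0\varepsilon_{10}+C_0\mathcal M(t)^2\qquad\text{whenever }\mathcal M(t)\le1.
\]
Let $4C_0^2\varepsilon_0<1$. Then $\mathcal M(t)\le1/(2C_0)$ implies $\mathcal M(t)\le2C_0\varepsilon_{10}<1/(2C_0)$. By continuity,
\begin{equation}\label{M-final}
\mathcal M(t)\le2C_0\varepsilon_{10}\le1\qquad\text{for all }t<T^*.
\end{equation}
Lemma \ref{lem-energy} with $s=N$ now bounds $\|V\|_{H^N}$ on $[0,T^*)$. Hence $T^*=\infty$.

\smallskip
\noindent\emph{Step 3: the original unknowns.} Define $\rho_2$, $a_1=\rho_1-1$, $Q$ and $b$ by \eqref{dict}. As $\|a_2\|_{W^{1,\infty}}\le1$, the chain rule gives
\[
\|a_1\|_{L^2}\le C\|V\|_{H^1},\qquad\|\nabla a_1\|_{H^1}\le C\|\nabla V\|_{H^2},\qquad\|a_1\|_{W^{1,\infty}}\le C\|V\|_{W^{2,\infty}}.
\]
So \eqref{M-final} implies all of \eqref{decay}. After decreasing $\varepsilon_0$, it also implies
\begin{equation}\label{margin}
|a_1|\le\tfrac12,\qquad|a_2|\le\tfrac12a_*\qquad\text{on }[0,\infty)\times\R^3.
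\end{equation}
The densities are therefore uniformly positive, and by Section \ref{S3} we have a solution of \eqref{EP} with $\nabla\Phi=E$.

It remains to check \eqref{class} for $a_1$, $Q$ and $b$. By \eqref{dict}, $a_1$ is continuous in $H^{N-1}$, and hence $\partial_ta_1=-\dv(\rho_1u_1)$ is continuous in $H^{N-2}$. The charge $Q=\dv E$ is continuous in $\dot H^{-1}$. By \eqref{neg}, so is $b=Q+a_2\tilde r(a_2)$.

\smallskip
\noindent\emph{Step 4: uniqueness.} Suppose that a second solution in the class \eqref{class} agrees with ours on $[0,t_0]$, where $t_0\ge0$. By \eqref{margin} and continuity, it satisfies $\rho_1>0$ and $|a_2|\le a_*$ on a slightly longer interval. There it solves \eqref{sys}, and so it agrees with ours by Proposition \ref{prop-local}. The set of such $t_0$ is thus open and closed in $[0,\infty)$, and it contains $0$.
\end{proof}

\begin{rem}
The $W^{2,\infty}$ norm of $V$ was needed only to bound $\nabla a_1$ in $L^\infty$. Lower by one the indices $10,9,7,4$ in the definitions of $X$ and $\mathcal M$, use $W^{1,\infty}$ in place of $W^{2,\infty}$, and replace \eqref{agmon} by $\|f\|_{W^{1,\infty}}^2\le C\|\nabla f\|_{H^2}\|\nabla^2f\|_{L^2}$. The same proof then gives Theorem \ref{thm-main} for $N\ge9$ with $\varepsilon_9$ in place of $\varepsilon_{10}$, except for the stated rate of $\|\nabla a_1\|_{L^\infty}$.
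\end{rem}

\appendix
\section{Proof of local well-posedness}\label{app}

We deduce Proposition \ref{prop-local} from the following case of the linear theory of symmetric hyperbolic systems \cite[Theorem I]{Kat75}. Let $N\ge4$ and $s\in\{N-1,N\}$, and let $U$ belong to
\[
\mathcal B=\Big\{U\in C([0,T];H^{N-1}):\ \sup_{0\le t\le T}\|U(t)\|_{H^N}\le R\Big\}.
\]
If $W_0\in H^s$ and $f\in L^\infty(0,T;H^s)\cap C([0,T];H^{s-1})$, then the problem
\[
\partial_tW+\sum_jA_j(U)\partial_jW=f,\qquad W(0)=W_0,
\]
has a unique solution $W\in C([0,T];H^s)\cap C^1([0,T];H^{s-1})$, and
\begin{equation}\label{kato}
\|W(t)\|_{H^s}\le C_Ne^{C_{N,R}t}\Big(\|W_0\|_{H^s}+\int_0^t\|f(\tau)\|_{H^s}\,d\tau\Big).
\end{equation}

\smallskip
\noindent\emph{Step 1: existence, uniqueness and continuation.} The set $\mathcal B$ is complete in the metric of $C([0,T];H^{N-1})$. For $U\in\mathcal B$, let $\Gamma U$ be the solution with $W_0=V_0$ and $f=F(U)$. Take $R=2C_N(1+\|V_0\|_{H^N})$. By \eqref{kato} with $s=N$, the map $\Gamma$ sends $\mathcal B$ into itself if $T$ is small in terms of $N$ and $R$. The difference $\Gamma U-\Gamma\widetilde U$ solves the linear problem with zero data and source
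\[
F(U)-F(\widetilde U)-\sum_j\big(A_j(U)-A_j(\widetilde U)\big)\partial_j\Gamma\widetilde U,
\]
whose $H^{N-1}$ norm is at most $C_{N,R}\|U-\widetilde U\|_{H^{N-1}}$. By \eqref{kato} with $s=N-1$, a further reduction of $T$ makes $\Gamma$ a contraction. Its fixed point is a solution with the required regularity. The same difference estimate and Gr\"onwall's inequality give uniqueness. Since $T$ depends on the data only through a bound for $\|V_0\|_{H^N}$, the continuation statement follows.

\smallskip
\noindent\emph{Step 2: the constraints.} Let $D=E-\Pi E$. The second equation of \eqref{sys} shows that $\partial_tE+u_1\cdot\nabla D$ lies in the range of $\Pi$, so it is orthogonal to $D$. Hence
\[
\frac d{dt}\|D\|_{L^2}^2=\int_{\R^3}\dv u_1\,|D|^2\,dx,
\]
and $D(0)=0$ forces $D=0$. Consequently $\omega=\curl u_1$ solves
\[
\partial_t\omega+u_1\cdot\nabla\omega=\omega\cdot\nabla u_1-\omega\dv u_1.
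\]
This gives $\frac d{dt}\|\omega\|_{L^2}^2\le C\|\nabla u_1\|_{L^\infty}\|\omega\|_{L^2}^2$, so $\omega=0$ as well. \qed

\end{document}
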